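\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}

\title{A short proof of the existence theorem for\\ $3$-pyramidal Kirkman triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Kirkman triple system is $3$-pyramidal if some group of automorphisms fixes three points and is sharply transitive on the rest. Bonvicini, Buratti, Garonzi, Rinaldi and Traetta found a necessary condition on the order $v$ of such a system, and proved it sufficient for three families of orders. We give a short, self-contained proof of their theorem. The existence part needs three small examples and three direct constructions, and no recursion. The proof also removes their arithmetic hypothesis in the case $v\equiv15\pmod{24}$, so the existence question is settled for all $v\equiv3\pmod{12}$.

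\medskip\noindent
\textbf{Keywords.} Kirkman triple system; pyramidal design; difference family; difference matrix.
\end{abstract}

\section{Introduction}

A \emph{Steiner triple system} STS$(v)$ consists of $v$ points and a family of triples of points, called \emph{blocks}, which covers each pair of points exactly once. It becomes a \emph{Kirkman triple system} KTS$(v)$ when the blocks are divided into \emph{parallel classes}, each partitioning the points. By the theorem of Ray-Chaudhuri and Wilson \cite{RCW}, the possible orders of a KTS are the integers $v\equiv3\pmod6$. Automorphisms of a KTS are required to permute its parallel classes. A system is \emph{$3$-pyramidal} under a group $G$ of automorphisms if $G$ fixes three points and acts sharply transitively on the others. We always assume $v>3$.

Our purpose is to give a simple proof of the following result.

\begin{thm}\label{main}
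If a $3$-pyramidal KTS$(v)$ exists, then $v=24n+9$, or $v=24n+15$, or $v=48n+3$ with $n=4^em$, $e\ge0$ and $m$ odd. Conversely, such a system exists when
\begin{itemize}
\item[\rm(i)] $v=24n+9$ and $4n+1$ is a sum of two squares;
\item[\rm(ii)] $v=24n+15$, for every $n\ge0$;
\item[\rm(iii)] $v=48n+3$ with $n=4^em$, $e\ge0$ and $m$ odd.
\end{itemize}
\end{thm}

This is the main theorem of Bonvicini, Buratti, Garonzi, Rinaldi and Traetta \cite[Theorem~1.1]{BBGRT}, with one improvement. In case (ii) they assume that $3$ divides $2n+1$, or that no prime $p\equiv11\pmod{12}$ divides the square-free part of $2n+1$. Dropping this assumption closes one of their two open cases.

\begin{cor}
For $v\equiv3\pmod{12}$, a $3$-pyramidal KTS$(v)$ exists if and only if $v-3$ is a power of $4$ times an odd number.
\end{cor}

Most of the saving is in (ii) and (iii), which we prove together. We cut a group of order $v-3$ into a subgroup of order $12$ or $36$ and two further pieces. The first piece accounts for the odd part of the order. Its blocks are arithmetic progressions, positioned by a proper $3$-colouring of a union of cycles. Odd cycles can be coloured as well as even ones, so there is no need to sort primes by their residues modulo $12$. The second piece accounts for the power of $2$. Its blocks all come from two triples, by means of a cube root of unity.

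Section~\ref{survey} describes the earlier work and what we take from it. Section~\ref{DFs} sets up the difference method, and Section~\ref{necessity} proves the necessary condition. The groups are defined in Section~\ref{notation}. The small examples and the direct constructions occupy Sections~\ref{small} and~\ref{direct}, and are put together in Section~\ref{final}. Section~\ref{open} records what is left open.

\section{A brief survey of earlier work}\label{survey}

Buratti, Rinaldi and Traetta \cite{BRT} showed that the orders of the $3$-pyramidal STSs are the integers $v\equiv7,9,15\pmod{24}$ and $v\equiv3,19\pmod{48}$. The Kirkman case was taken up in \cite{BBGRT}. There it is shown that the group must be \emph{pertinent}: it has exactly three involutions, and they are conjugate. Gao and Garonzi \cite{GG} later classified the pertinent groups, using the restriction on their orders from \cite{BBGRT} and the classification of finite simple groups. Groups with a larger single class of involutions are studied in \cite{GG2,GZ}. We know of no other proof of the existence theorem of \cite{BBGRT}.

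The proof in \cite{BBGRT} uses separate constructions for prime powers congruent to $1$ modulo $4$, to $1$ modulo $6$, and to $3$ modulo $4$, the last through pseudo-resolvable difference families. These are combined recursively with the help of doubly disjoint difference families, three splittable difference matrices, existence theorems for difference matrices with four rows, and an appendix of $66$ base blocks.

We keep the framework of \cite{BBGRT}, namely resolvable difference families in essentially the same groups. We also keep three small pieces of data: the five base blocks for $v=39$, one $3\times12$ matrix, and the four base blocks for case (i). In particular, our proof of (i) is theirs, over a different ring. All three are reproduced and checked below, and no result of \cite{BBGRT} is assumed. The new ingredients are the first half of the proof of Lemma~\ref{order}, the colouring construction of Theorem~\ref{odd}, and Theorem~\ref{even}. We do not study the additional automorphisms discussed in the remarks of \cite{BBGRT}.

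Several classical ideas appear as well. Pure and mixed differences are due to Bose \cite{Bose}, as are the triples with two points on one level and their midpoint on another. Triples $\{x,\omega x,\omega^2x\}$ with $\omega^3=1$ are standard over finite fields (see \cite{RCW}). For the expansion of a base block by a difference matrix, see \cite{Jung,Bur}.

\section{Difference families and $3$-pyramidal systems}\label{DFs}

Let $G$ be a finite group, written multiplicatively. Fix an involution $j\in G$ and put $J=\{1,j\}$. For a family $\FF$ of triples of $G$, let $\Delta\FF$ be the list of all \emph{differences} $xy^{-1}$, where $(x,y)$ is an ordered pair of distinct points of a triple of $\FF$. Let $\Phi\FF$ be the list of the points of all triples of $\FF$. Lists are always counted with multiplicity.

\begin{defn}
Let $\Omega\subseteq G$ be a union of left cosets of $J$. A \emph{resolvable difference family} (RDF) on $\Omega$ is a family $\FF$ of triples of $\Omega$ such that $\Delta\FF=\Omega$ and $\Phi\FF$ represents each left coset of $J$ in $\Omega$ exactly once.

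A \emph{starter} in a subgroup $L\ge J$ consists of a family $\FF_0$ of triples of $L$, a subgroup $H\le L$ of order $3$, and elements $g_1,g_2,g_3\in L$, such that
\begin{itemize}
\item the involutions $j_i=g_ijg_i^{-1}$ are distinct, and $\Delta\FF_0=L\setminus(H\cup\{j_1,j_2,j_3\})$;
\item $\Phi\FF_0$ and $g_1,g_2,g_3$ together represent each left coset of $J$ in $L$ exactly once.
\end{itemize}
\end{defn}

The union of RDFs on disjoint sets is an RDF on the union of these sets. A starter is called a $J$-resolvable $(L,\{2^3,3\},3,1)$ difference family in \cite{BBGRT}, and the next statement is the constructive half of Theorem~3.8 there.

\begin{prop}\label{develop}
If there are a starter in $L\le G$ and an RDF on $G\setminus L$, then there is a KTS$(|G|+3)$ which is $3$-pyramidal under $G$.
\end{prop}

\begin{proof}
Adding the RDF to $\FF_0$ gives a starter in $G$; call its family of triples $\FF$. Let $G$ act on $G\cup\{\infty_1,\infty_2,\infty_3\}$ by right multiplication, fixing each $\infty_i$. This set of $v=|G|+3$ points has the two partitions
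\begin{align*}
\mathcal P&=\bigl\{\{\infty_1,\infty_2,\infty_3\}\bigr\}\cup\{Hg: g\in G\},\\
\mathcal Q&=\bigl\{\{\infty_i,g_i,g_ij\}: i=1,2,3\bigr\}\cup\{B,\,Bj: B\in\FF\}.
\end{align*}
Take $\mathcal P$ and the translates $\mathcal Qg$ as parallel classes. They are permuted by $G$. Since $\mathcal Qj=\mathcal Q$, there are at most $1+|G|/2=(v-1)/2$ of them.

Every pair containing some $\infty_i$ is covered. A pair $\{x,y\}\subseteq G$ is covered by $\mathcal P$ if $xy^{-1}\in H$. Otherwise $xy^{-1}$ is a difference of two points of a block of $\mathcal Q$, and a translate of that block contains $x$ and $y$. As a point has only two companions in each class, no pair can be covered twice.
\end{proof}

\section{Pertinent groups and the necessary condition}\label{necessity}

We use Sylow's theorems and the Frattini argument: if $M$ is normal in $G$ and $P$ is a Sylow subgroup of $M$, then $G=MN_G(P)$. The next lemma is \cite[Theorem~4.6]{BBGRT}. The first two paragraphs of our proof replace the analysis of a minimal counterexample given there, and the final count is the same.

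\begin{lem}\label{order}
If $G$ is pertinent and $4$ divides $|G|$, then the order of a Sylow $2$-subgroup of $G$ is a power of $4$.
\end{lem}

\begin{proof}
Let $C$ be the kernel of the conjugation action of $G$ on its three involutions, so that $G/C$ is $A_3$ or $S_3$. Then $|C|$ is even. Being normal, $C$ contains all three involutions. Hence they commute, and form with $1$ a normal subgroup $K$ of order $4$.

A Sylow $3$-subgroup $P$ of $G$ maps onto $A_3$, so $CP$ is normal in $G$ and $P$ centralizes no involution. An involution $j\in N_G(P)$ would satisfy $[j,P]\le K\cap P=1$. Thus $|N_G(P)|$ is odd. The Frattini argument gives $G=CPN_G(P)=CN_G(P)$, and therefore $|G:C|=3$.

Consequently a Sylow $2$-subgroup $S$ of $G$ lies in $C$, and $G=CN_G(S)$. Choose a $3$-element $g\in N_G(S)\setminus C$. It centralizes no involution, hence no element of $S\setminus\{1\}$. Counting the orbits of $\langle g\rangle$ on $S$ gives $|S|\equiv1\pmod3$.
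\end{proof}

The arguments below follow \cite{BRT,BBGRT} and are included for completeness.

\begin{prop}\label{nec}
The order of a $3$-pyramidal KTS satisfies the necessary condition of Theorem~\ref{main}.
\end{prop}

\begin{proof}
Identify the points with $G\cup\{\infty_1,\infty_2,\infty_3\}$, where $G$ acts by right multiplication. Since $v$ is odd and divisible by $3$, the order $|G|=v-3$ is divisible by $6$. The block through two fixed points is fixed by $G$, so it is $\{\infty_1,\infty_2,\infty_3\}$.

Let $\{\infty_i,1,j_i\}$ be the block through $\infty_i$ and $1$. Its translate by $j_i^{-1}$ contains the same two points, so $j_1,j_2,j_3$ are distinct involutions. Conversely, an involution $j$ fixes the block through $1$ and $j$, hence its third point, which must be some $\infty_i$. So there are no other involutions. The parallel class containing $\{\infty_1,1,j_1\}$ is fixed by $j_1$, and hence so is its block $\{\infty_i,x,j_ix\}$ through $\infty_i$. This gives $xj_1=j_ix$, and $G$ is pertinent.

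If $4$ divides $|G|$, Lemma~\ref{order} gives $|G|=3\cdot4^\alpha m$ with $m$ odd. Then $v\equiv15\pmod{24}$ if $\alpha=1$, and $v=48\cdot4^{\alpha-2}m+3$ if $\alpha\ge2$.

Now let $|G|=2u$ with $u$ odd. An involution acts on $G$ as an odd permutation, so $G$ has a subgroup $G_0$ of index $2$ containing no involution. There are $u^2$ pairs meeting both cosets of $G_0$, and $3u$ of them lie in blocks $\{\infty_i,x,j_ix\}$. The rest lie, two at a time, in the blocks inside $G$ which meet both cosets. Such a block has trivial stabilizer, because exactly one of its points is alone in its coset. Thus $2u$ divides $(u^2-3u)/2$, that is, $u\equiv3\pmod4$. As $3$ divides $u$, we get $v\equiv9\pmod{24}$.
\end{proof}

\section{Notation and terminology}\label{notation}

For a ring $V$ we write $V^*=V\setminus\{0\}$; the zero ring is allowed. Given an additive abelian group $A$ and an automorphism $\rho$ with $\rho^h=1$, let $G$ be the semidirect product on the set $\Z_h\times A$ in which
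\begin{equation}\label{law}
(\ell,x)(k,y)=(\ell+k,\rho^kx+y),\qquad
(\ell,x)(k,y)^{-1}=\bigl(\ell-k,\rho^{-k}(x-y)\bigr).
\end{equation}
We call $\ell$ the \emph{level} of $(\ell,x)$. Two instances will be used.

\subsection{The groups for case (i)}\label{groups1}

Let $4n+1=a^2+b^2$ and let $V=\Z[i]/(a+bi)$, a ring of order $4n+1$. Take $h=2$, $A=\Z_3\times V$ and $\rho(x,z)=(-x,z)$. Then $|G|=24n+6$. Put $j=(1,0,0)$ and $L=\Z_2\times\Z_3\times\{0\}$.

\subsection{The groups for cases (ii) and (iii)}\label{groups2}

Let $\alpha\ge1$ and let $m$ be odd. Write $m=3^\delta9^fr$ with $\delta\in\{0,1\}$ and $\gcd(r,6)=1$. With $\omega^2+\omega+1=0$, put
\[
R=\Z[\omega]/(2^\alpha),\qquad W=\Z_{3^\delta},\qquad V=\Z_r\times(\F_9)^f,\qquad A=R\times W\times V.
\]
We regard the three factors as subgroups of $A$. Take $h=3$, and let $\rho$ multiply $R$ by $\omega$ and fix $W$ and $V$ pointwise. Then $|G|=3\cdot4^\alpha m$. Put
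\[
\kappa=2^{\alpha-1}\in R,\qquad K=\{x\in R:2x=0\}=\{0,\kappa,\omega\kappa,\omega^2\kappa\},\qquad N=K\times W,
\]
and let $j=(0,\kappa)$ and $L=\Z_3\times N$. The left cosets of $J$ are the pairs $\{(\ell,x),(\ell,x+\kappa)\}$. Except in Theorem~\ref{even}, we identify $K$ with $\F_4=\{0,1,\omega,\omega^2\}$ by omitting the factor $\kappa$.

Two points $(\ell,x),(\ell,y)$ have the two \emph{pure differences} $\pm\rho^{-\ell}(x-y)$. Two points $(\ell+1,x),(\ell,y)$ have the single \emph{mixed difference} $\rho^{-\ell}(x-y)$. By \eqref{law}, these are the members of $\Delta\FF$ on levels $0$ and $1$, and the members on level $2$ are the inverses of those on level $1$. So if $X=-X=\rho X\subseteq A$, then $\Delta\FF=\Z_3\times X$ precisely when the list of pure differences and the list of mixed differences both equal $X$.

Finally, choose $i\in\F_9$ with $i^2=-1$, and define two elements of $V$ by
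\[
\varepsilon=(-1,i,\dots,i),\qquad t=2-\varepsilon.
\]
When $9$ does not divide $m$, we simply have $V=\Z_r$, $\varepsilon=-1$ and $t=3$.

\begin{lem}\label{colour}
The elements $1,\varepsilon,t$ and their pairwise differences are units of $V$. There is a map $c:V^*\to\Z_3$ such that
\[
c(-w)=c(\varepsilon w)=c(w)\ne c(tw)\qquad\text{for all }w\in V^*.
\]
\end{lem}

\begin{proof}
The components of $1,\varepsilon,t$ are $1,-1,3$ in $\Z_r$ and $1,i,2-i$ in $\F_9$, which proves the first claim. Let $U$ be the multiplicative group generated by $-1$ and $\varepsilon$. For $u\in U$ the element $t-u$ is a unit, since $2$ and $4$ are units of $\Z_r$ and $2-i\notin\{\pm1,\pm i\}$. Hence multiplication by $t$ permutes the $U$-orbits on $V^*$ and fixes none of them. Colour each cycle of this permutation with three colours so that consecutive orbits get different colours.
\end{proof}

\section{The smallest examples}\label{small}

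The subgroup $L$ has order $6$, $12$ or $36$. We give a starter in each case.

\subsection{A $3$-pyramidal KTS$(9)$}\label{nine}

For $L$ as in Subsection~\ref{groups1}, take $\FF_0=\emptyset$, let $H$ be the set of points of $L$ on level $0$, and let $g_1,g_2,g_3$ be the elements of $H$. For $g=(0,x,0)$ we have $gjg^{-1}=(1,x,0)$, so this is a starter.

\subsection{A $3$-pyramidal KTS$(15)$}\label{fifteen}

In the groups of Subsection~\ref{groups2}, a point $g$ of level $\ell$ satisfies $gjg^{-1}=(0,\omega^{-\ell}\kappa)$. So the $j_i$ are distinct whenever the $g_i$ lie on different levels.

For $W=0$, take the single triple $\{(0,0),(1,1),(2,\omega)\}$, whose mixed differences are $1,\omega,\omega^2$. It forms a starter with $H=\Z_3\times\{0\}$ and the points $(0,\omega),(1,\omega),(2,0)$.

\subsection{A $3$-pyramidal KTS$(39)$}\label{thirtynine}

For $W=\Z_3$ we use the five triples of \cite[Section~6.4]{BBGRT}, rewritten in the coordinates $\Z_3\times\F_4\times W$.
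\[
\begin{array}{l|c|l}
\text{triple}&\text{pure}&\text{mixed}\\\hline
(0,0,2),\ (0,1,1),\ (1,0,1)&(1,\pm1)&(0,2),\ (1,0)\\
(0,\omega^2,2),\ (2,\omega^2,2),\ (2,\omega,1)&(\omega,\pm1)&(0,0),\ (\omega,1)\\
(1,\omega^2,1),\ (1,\omega,0),\ (2,1,2)&(\omega^2,\pm1)&(1,1),\ (\omega,2)\\
(0,\omega,0),\ (1,\omega^2,2),\ (2,\omega^2,0)&&(1,2),\ (0,1),\ (\omega,0)\\
(0,\omega,1),\ (1,1,0),\ (2,0,0)&&(\omega^2,2),\ (\omega^2,0),\ (\omega^2,1)
\end{array}
\]
The fifteen points, together with $(0,0,0),(1,0,2),(2,0,1)$, represent the eighteen left cosets of $J$. With $H=\{0\}\times\{0\}\times W$ we have a starter.

\section{Three direct constructions}\label{direct}

\subsection{Sums of two squares}

The four triples in the next proof come from \cite[Theorem~7.4]{BBGRT}.

\begin{thm}\label{squares}
For the groups of Subsection~\ref{groups1} there is an RDF on $G\setminus L$.
\end{thm}

\begin{proof}
We may assume $V\ne0$. Since $|V|$ is odd, $2=(1+i)(1-i)$ is a unit. Hence $-1$ fixes no element of $V^*$, and every orbit of $U=\{\pm1,\pm i\}$ on $V^*$ has length $4$.

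By \eqref{law}, the points $(0,x,z)$ and $(1,y,w)$ have differences $(1,y-x,\pm(z-w))$. Consider the triples
\begin{align*}
B_1&=\{(0,0,i),(0,0,-i),(0,2,-1)\},& B_2&=\{(0,0,1),(0,1,i),(1,2,-i)\},\\
B_3&=\{(0,0,-1),(0,2,i),(1,1,1)\},& B_4&=\{(0,1,1),(0,1,-1),(1,1,-i)\}.
\end{align*}
The table gives the $V$-coordinates of their differences, sorted by the first two coordinates. The column for $(0,2)$ is the negative of that for $(0,1)$.
\[
\begin{array}{c|ccccc}
&(0,0)&(0,1)&(1,0)&(1,1)&(1,2)\\\hline
B_1&\pm2i&1\pm i&&&\\
B_2&&-1+i&&\pm2i&\pm(1+i)\\
B_3&&-1-i&&\pm2&\pm(1-i)\\
B_4&\pm2&&\pm(1+i),\ \pm(1-i)&&
\end{array}
\]
Every column is $2U$ or $(1+i)U$. Moreover $(1,x,z)j=(0,-x,z)$, so the twelve points represent the same cosets of $J$ as $\{0\}\times\Z_3\times U$. Multiplying the $V$-coordinates of the four triples by one representative of each $U$-orbit on $V^*$ therefore gives the required RDF.
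\end{proof}

\subsection{The odd part}

From now on $G$ is as in Subsection~\ref{groups2}. A \emph{difference matrix} over $N$ is a $3\times|N|$ matrix in which the difference of any two rows lists each element of $N$ once.

\begin{thm}\label{odd}
There is an RDF on $\Z_3\times N\times V^*$.
\end{thm}

\begin{proof}
We partition $\Z_3\times V^*$ into triples and then supply the $N$-coordinates.

\medskip\noindent
\underline{The partition}. Let $c$ be given by Lemma~\ref{colour}. To each $w\in V^*$ attach
\[
b=c(tw),\qquad \sigma=c(tw)-c(w)\in\{1,-1\},\qquad d=(1-\varepsilon)w,
\]
and the triple
\[
T(w)=\{(b,tw),\ (b,\varepsilon w),\ (b+\sigma,w)\}.
\]
Note that $b+\sigma$ is the element of $\Z_3$ other than $c(w)=b-\sigma$ and $c(tw)=b$. A given $z\in V^*$ occurs in the first point of $T(t^{-1}z)$ on level $c(z)$, in the second point of $T(\varepsilon^{-1}z)$ on level $c(tz)$, and in the third point of $T(z)$ on the remaining level. So the triples $T(w)$ form a partition $\mathcal T$ of $\Z_3\times V^*$.

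The values $b$ and $\sigma$ are the same for $w$ and $-w$. Since $tw=w+d$ and $\varepsilon w=w-d$, we have
\begin{equation}\label{AP}
T(z)=\{(b,z+d),\ (b,z-d),\ (b+\sigma,z)\}\qquad\text{for }z=\pm w.
\end{equation}

\medskip\noindent
\underline{The differences}. Let $S$ contain one element of each pair $\{w,-w\}\subseteq V^*$. For each $w\in S$ we shall choose $|N|$ triples of the form
\[
B(\ell,z,\mathbf n)=\{(\ell,n_1,z+d),\ (\ell,n_2,z-d),\ (\ell+\sigma,n_3,z)\},
\]
where $z=\pm w$ and $\mathbf n=(n_1,n_2,n_3)\in N^3$, in such a way that
\begin{equation}\label{DM}
\text{their vectors $\rho^{-\ell}\mathbf n$ are the columns of a difference matrix over $N$.}
\end{equation}
The pure differences of $B(\ell,z,\mathbf n)$ are $\pm(\rho^{-\ell}(n_1-n_2),2d)$. Its mixed differences are
\[
(\rho^{-\ell}(n_3-n_1),-d)\quad\text{and}\quad(\rho^{-\ell}(n_3-n_2),d)
\]
if $\sigma=1$, and the images of these under $-\rho$ if $\sigma=-1$. By \eqref{DM}, the triples chosen for $w$ have pure differences $N\times\{\pm2d\}$ and mixed differences $N\times\{\pm d\}$. As $2$ and $1-\varepsilon$ are units, each list becomes $N\times V^*$ when $w$ runs over $S$.

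It remains to satisfy \eqref{DM} so that, above each point of $\Z_3\times V^*$, the $N$-coordinates used form a transversal of $\{0,\kappa\}$ in $N$.

\medskip\noindent
\underline{1st case}: $W=0$, so $N=\F_4$. Given $w\in S$, let $w'$ be the one of $\pm w$ which lies in $\varepsilon S$. Put $\theta=\omega^\sigma$, so that $\theta^2=\theta+1$. Take
\begin{equation}\label{four}
\begin{array}{ll}
B(b-\sigma,\,-w,\,(0,1,0)),\qquad& B(b-\sigma,\,w,\,(0,\theta^2,1)),\\[3pt]
B(b+\sigma,\,-w',\,(0,1,1)),& B(b+\sigma,\,w',\,(0,0,\theta)).
\end{array}
\end{equation}
Up to the common factor $\omega^{\sigma-b}$, their vectors $\rho^{-\ell}\mathbf n$ are the columns of
\[
\begin{pmatrix}0&0&0&0\\1&\theta^2&\theta&0\\0&1&\theta&\theta^2\end{pmatrix}.
\]
The last two rows differ by $(1,\theta,0,\theta^2)$, so \eqref{DM} holds.

Let $\mathcal T^+$ and $\mathcal T^-$ be the partitions of $\Z_3\times V^*$ obtained from $\mathcal T$ by adding $1$ and $-1$ to all levels. By \eqref{AP}, as $w$ runs over $S$, the triples \eqref{four} with $\ell=b+1$ project bijectively onto the members of $\mathcal T^+$, and those with $\ell=b-1$ onto the members of $\mathcal T^-$.

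Call a point of $\Z_3\times V^*$ \emph{marked} if it has the form $(c(z),z)$ with $z\in\varepsilon S$. We have $c(\pm tw)=b$ and $c(\pm\varepsilon w)=c(\pm w)=b-\sigma$. Hence exactly two of the twelve points in \eqref{four} lie above marked points. They are the second point of the second triple, above $(b-\sigma,\varepsilon w)$, and the third point of the fourth, above $(b-\sigma,w')$. These are also the only two whose $N$-coordinate is outside $\{0,1\}$.

So the coset of $\{0,1\}$ used above a point depends only on whether the point is marked, and is the same for $\mathcal T^+$ and $\mathcal T^-$. Now add $\omega$ to all three $N$-coordinates of every triple with $\ell=b+1$. The differences do not change, and above each point both cosets now occur once.

\medskip\noindent
\underline{2nd case}: $W=\Z_3$. Identify $N$ with $\Z_2\times\Z_6$ so that $\kappa=(1,0)$, and write $xy$ for $(x,y)$. The rows $M_1,M_2,M_3$ below form the matrix $M$ of \cite[Example~10.6]{BBGRT}. The last three lines show that it is a difference matrix.
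\[
\begin{array}{c|cccccc|cccccc}
M_1&00&01&02&03&04&05&10&11&12&13&14&15\\
M_2&00&12&15&04&01&03&00&13&11&05&02&04\\
M_3&03&01&15&12&00&04&11&05&04&03&12&00\\\hline
M_2-M_1&00&11&13&01&03&04&10&02&05&12&14&15\\
M_3-M_1&03&00&13&15&02&05&01&14&12&10&04&11\\
M_3-M_2&03&15&00&14&05&01&11&12&13&04&10&02
\end{array}
\]
Take $B(b,w,\mathbf n)$ for the first six columns $\mathbf n$ of $M$, and $B(b,-w,\mathbf n)$ for the last six. Condition \eqref{DM} holds because $\rho^{-b}$ is an automorphism of $N$. By \eqref{AP} these triples lie above $T(w)$ and $T(-w)$. Hence the $N$-coordinates above any point of $\Z_3\times V^*$ form one half of a row of $M$. In each half row the second digits are distinct, so it is a transversal of $\{0,\kappa\}$.
\end{proof}

\begin{rem}
In the language of \cite{BBGRT}, the triples $T(w)$ with $w\in S$ form a doubly disjoint difference family, and the second case is their composition of such a family with a splittable matrix.
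\end{rem}

\subsection{The even part}

\begin{thm}\label{even}
There is an RDF on $\Z_3\times X$, where $X=(R\setminus K)\times W\times V$.
\end{thm}

\begin{proof}
The elements $1\pm\omega$, $1\pm\omega^2$ and $\omega-\omega^2$ have norm $1$ or $3$ in $\Z[\omega]$, so they are units of $R$. Subscripts are read modulo $3$.

\medskip\noindent
\underline{A set of representatives}. We claim that there is a set $Y\subseteq R$ such that
\begin{equation}\label{Y}
\text{the cosets $\omega^py+K$ ($y\in Y$, $p\in\Z_3$) partition $R\setminus K$,\quad and\quad $-Y=Y+\kappa$.}
\end{equation}
Since $1-\omega$ is a unit, $R\setminus K$ is partitioned into classes $O=\{y,\omega y,\omega^2y\}+K$, each made of three distinct cosets of $K$. Negation permutes the classes. From a pair of classes $O\ne-O$ choose any $y\in O$, together with $\kappa-y\in-O$. If $O=-O$ and $y\in O$, then $(1+\omega^p)y\in K$ for some $p$. This forces $p=0$, so $2y\in K\setminus\{0\}$. Multiplying $y$ by a power of $\omega$, we may choose it with $2y=\kappa$, that is, $y=\kappa-y$. The chosen elements satisfy \eqref{Y}.

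\medskip\noindent
\underline{Two triples in $N$}. Let $\eta$ generate $W$, with $\eta=0$ if $W=0$. For $s=0,1$ define $n^s_0,n^s_1,n^s_2\in N$ by the left half of the following table. The right half gives the elements $e^s_p=\rho^{-p}(n^s_{p+1}-n^s_{p+2})$.
\[
\begin{array}{c|ccc|ccc}
s&n^s_0&n^s_1&n^s_2&e^s_s&e^s_{s+1}&e^s_{s+2}\\\hline
0&\omega\kappa+\eta&0&0&0&\kappa-\eta&\omega^2\kappa+\eta\\
1&0&\omega\kappa+\eta&\omega^2\kappa&\omega\kappa&\omega^2\kappa-\eta&\kappa+\eta
\end{array}
\]
Let $E_p$ be the list of all $e^s_{s+k+p}$ with $s\in\{0,1\}$ and $0\le k<|W|$. If $W=0$, then $E_0=\{0,\omega\kappa\}$ and $E_1=E_2=\{\kappa,\omega^2\kappa\}$. If $W=\Z_3$, then each $E_p$ equals $\{0,\ \omega\kappa,\ \kappa\pm\eta,\ \omega^2\kappa\pm\eta\}$. In both cases, as lists,
\begin{equation}\label{E}
E_0\cup(\kappa-E_0)=N=E_2\cup(\kappa-E_1).
\end{equation}

\medskip\noindent
\underline{The family}. Put $(u_0,u_1,u_2)=(1,\varepsilon,t)$. For $y\in Y$, $s\in\{0,1\}$, $0\le k<|W|$ and $z\in V$, let
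\[
x=\frac{y}{\omega-\omega^2},\qquad a_p=\omega^px+n^s_p+k\eta+u_pz\in A,\qquad q=s+k.
\]
Let $\FF$ consist of all the triples
\[
\{(\ell+1,a_q),\ (\ell,a_{q+1}),\ (\ell,a_{q+2})\},\qquad \ell\in\Z_3.
\]

As $\ell$ varies, each $a_p$ occurs once on every level. For each $p$, the $K$-components of $n^0_p$ and $n^1_p$ lie in different cosets of $\{0,\kappa\}$. Also $k\eta$ runs over $W$, and $u_pz$ runs over $V$ by Lemma~\ref{colour}. So, for fixed $y$ and $p$, the elements $a_p$ form a transversal of $\{0,\kappa\}$ in $(\omega^px+K)\times W\times V$. These sets partition $X$, by \eqref{Y} and because $\omega-\omega^2$ is a unit. Thus $\Phi\FF$ represents each left coset of $J$ in $\Z_3\times X$ once.

For the differences, observe that
\[
a_{p+1}-a_{p+2}=\rho^p\bigl(y+e^s_p+(u_{p+1}-u_{p+2})z\bigr),
\]
where the last summand runs over $V$ by Lemma~\ref{colour}. A triple of $\FF$ has pure differences $\pm\rho^{-\ell}(a_{q+1}-a_{q+2})$, and mixed differences $\rho^{-\ell}(a_q-a_{q+1})$ and $-\rho^{-\ell}(a_{q+2}-a_q)$. They correspond to $p=q$, $q+2$ and $q+1$, respectively. Hence the pure and the mixed differences of $\FF$ are obtained by applying $1,\rho,\rho^2$ to the lists
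\[
(Y+E_0+V)\cup(-Y-E_0+V)\qquad\text{and}\qquad(Y+E_2+V)\cup(-Y-E_1+V).
\]
Since $-Y=Y+\kappa$, both lists equal $Y+N+V$ by \eqref{E}. By \eqref{Y}, the three images of $Y+N+V$ partition $X$. Therefore $\Delta\FF=\Z_3\times X$.
\end{proof}

\section{The main result}\label{final}

\begin{proof}[Proof of Theorem~\ref{main}]
The necessary condition is Proposition~\ref{nec}. For (i), apply Proposition~\ref{develop} to the starter of Subsection~\ref{nine} and the RDF of Theorem~\ref{squares}.

In (ii) and (iii) we have $v-3=3\cdot4^\alpha m$ with $m$ odd, where $\alpha=1$ in (ii) and $\alpha=e+2$ in (iii). Take $G$ and $L$ from Subsection~\ref{groups2}. There is a starter in $L$ by Subsection~\ref{fifteen} or~\ref{thirtynine}. The set $G\setminus L$ is the disjoint union of
\[
\Z_3\times N\times V^*\qquad\text{and}\qquad\Z_3\times(R\setminus K)\times W\times V,
\]
either of which may be empty. They carry RDFs by Theorems~\ref{odd} and~\ref{even}, and Proposition~\ref{develop} gives a $3$-pyramidal KTS$(v)$.
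\end{proof}

\begin{rem}
The smallest order in (ii) not covered by \cite{BBGRT} is $v=135$. Here $V=\Z_{11}$, and multiplication by $3$ permutes the pairs $\pm1,\pm3,\pm2,\pm5,\pm4$ in a cycle of length five. Colouring them $0,1,0,1,2$ gives the twenty triples of Theorem~\ref{odd}, and the triple of Subsection~\ref{fifteen} completes the family.
\end{rem}

\section{An open problem}\label{open}

Among the orders allowed by the necessary condition, only the following remain undecided by Theorem~\ref{main}. The question was raised in \cite{BBGRT}, and its smallest instance is $v=129$.

\begin{prob}
Is there a $3$-pyramidal KTS$(24n+9)$ when $4n+1$ is not a sum of two squares?
\end{prob}

\begin{thebibliography}{9}

\bibitem{BBGRT} S. Bonvicini, M. Buratti, M. Garonzi, G. Rinaldi, T. Traetta,
\emph{The first families of highly symmetric Kirkman Triple Systems whose orders fill a congruence class},
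Des. Codes Cryptogr. \textbf{89} (2021), 2725--2757. Our references follow the numbering of arXiv:2012.02668.

\bibitem{Bose} R.C. Bose,
\emph{On the construction of balanced incomplete block designs},
Ann. Eugenics \textbf{9} (1939), 353--399.

\bibitem{Bur} M. Buratti,
\emph{Recursive constructions for difference matrices and relative difference families},
J. Combin. Des. \textbf{6} (1998), 165--182.

\bibitem{BRT} M. Buratti, G. Rinaldi, T. Traetta,
\emph{$3$-pyramidal Steiner triple systems},
Ars Math. Contemp. \textbf{13} (2017), 95--106.

\bibitem{GG} X. Gao, M. Garonzi,
\emph{The structure of $3$-pyramidal groups},
J. Algebra (2023); arXiv:2302.12285.

\bibitem{GG2} X. Gao, M. Garonzi,
\emph{On pyramidal groups whose number of involutions is a prime power},
arXiv:2311.16690.

\bibitem{GZ} Z. Guo, Y.Z. Zhu,
\emph{Finite groups with all involutions fused},
arXiv:2611.03366.

\bibitem{Jung} D. Jungnickel,
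\emph{Composition theorems for difference families and regular planes},
Discrete Math. \textbf{23} (1978), 151--158.

\bibitem{RCW} D.K. Ray-Chaudhuri, R.M. Wilson,
\emph{Solution of Kirkman's schoolgirl problem},
Proc. Sympos. Pure Math. \textbf{19} (1971), 187--203.

\end{thebibliography}
\end{document}
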